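\documentclass[prl,twocolumn,tightenlines,nofootinbib,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Nonlinear instability of black holes in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bi-Schwarzschild black hole is nonlinearly unstable in ghost-free massive gravity and in bi-gravity. The result holds for all values of the interaction parameters and for every graviton mass at which the black hole has a Gregory-Laflamme mode. We construct two exact, asymptotically flat vacuum solutions, smooth across the horizon, which tend to the black hole in the infinite past and move a finite distance away from it. Along these solutions the apparent horizons of the two metrics separate. For a light graviton and generic couplings, one of them contains helicity-0 rays that escape from spheres trapped with respect to both metrics. The end state of the instability is not determined.
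\end{abstract}

\maketitle

A mass for the graviton is one of the oldest proposals for modifying General Relativity (GR) at large distances. The linear theory goes back to Fierz and Pauli~\cite{FP}, and its nonlinear completions generically contain the Boulware-Deser ghost~\cite{BD}. The ghost is absent in the theory of de Rham, Gabadadze and Tolley (dRGT)~\cite{dRGT}, where the metric $g$ interacts with a fixed metric $f$, and in the bi-gravity of Hassan and Rosen~\cite{HR}, where $f$ is dynamical too. The simplest black hole of these theories is the bi-Schwarzschild solution, in which $f=g$ is the Schwarzschild metric.

Babichev and Fabbri~\cite{BF} noticed that the massive perturbations of this solution obey the equation studied by Gregory and Laflamme (GL) for black strings~\cite{GL}. They concluded that the black hole is linearly unstable when the graviton is light. Brito, Cardoso and Pani~\cite{BCP} reduced the spherical perturbations to one wave equation and computed the growth rate. Collingbourne~\cite{Coll} proved the existence of the GL mode in an interval of masses. The linear analysis has since been extended to Kerr black holes~\cite{DLPS,ES,DS}.

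What happens beyond linear order was left open in~\cite{BF}. Black strings are no guide here, because their nonlinear equations are different. Static black holes with massive graviton hair have been found numerically~\cite{hair}. Evolution schemes have been developed for dRGT theory with a flat reference metric~\cite{dyn} and for bi-gravity~\cite{BSSN}, and well-posedness has been established for the minimal dRGT model~\cite{KW}. The nonlinear growth of the instability has been followed numerically in Einstein-Weyl gravity~\cite{ES}, which has a ghost. In the ghost-free theories it has not been shown, to our knowledge, that any exact solution follows the growing mode.

In this paper we prove that the bi-Schwarzschild solution is unstable in the full nonlinear theories. Suppose that the linearized equations have a GL mode, that is, a spherically symmetric mode with a real positive growth rate, smooth at the future horizon and decaying at infinity. Let $\Omega$ be the largest such rate. We show that for any values of the couplings there are two smooth solutions of the exact vacuum equations in a region $r\ge r_S/2$, $-\infty<t\le T$, where $r_S$ is the Schwarzschild radius and $t$ is a time regular at the horizon. They differ from the black hole by $\pm e^{\Omega t}$ times the mode, up to $\mathcal{O}(e^{2\Omega t})$, and the difference decays exponentially in $r$. Arbitrarily small initial perturbations therefore grow to a fixed size. In terms of the Fierz-Pauli mass $m'$, the hypothesis holds rigorously for $0<m'r_S\le0.8$, and according to published numerical results up to $m'r_S\approx0.88$~\cite{BCP,HNO}.

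The main step is to put the spherically symmetric equations into a closed, strictly hyperbolic form that is valid across the horizon. For this we combine the first-order form of spherically reduced gravity~\cite{GKV} with the covariant constraint analysis of~\cite{DMZ,DSWZ}. We then solve the equations to all orders in $e^{\Omega t}$ and correct the series to an exact solution, following a strategy introduced by Grenier for ideal fluids~\cite{Grenier}.

We write the action as
\begin{equation}
I=M_P^2\!\int\! d^4x\Big[\sqrt{-g}\Big(\frac{R_g}{2}-m^2\mathcal{U}\Big)+\frac{\kappa}{2}\sqrt{-f}\,R_f\Big].
\end{equation}
Here $\mathcal{U}=\sum_{n=0}^4\beta_n\sigma_n(\mathcal{S})$, and the $\sigma_n$ are the elementary symmetric polynomials of $\mathcal{S}=\sqrt{g^{-1}f}$. The conditions
\begin{equation}\label{beta}
\begin{gathered}
\beta_0+3\beta_1+3\beta_2+\beta_3=\beta_1+3\beta_2+3\beta_3+\beta_4=0,\\
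\beta_1+2\beta_2+\beta_3=1
\end{gathered}
\end{equation}
leave the two-parameter family considered in~\cite{BF}, and $m'^2=m^2(1+1/\kappa)$ with $m,\kappa>0$. The field equations are
\begin{equation}\label{EOM}
G^\mu_{\ \nu}=m^2\Big(\mathcal{S}\frac{\partial\mathcal{U}}{\partial\mathcal{S}}-\mathcal{U}\Big)^\mu_{\ \nu}
\end{equation}
and its mirror image under $g\leftrightarrow f$, $\beta_n\leftrightarrow\beta_{4-n}$, $m^2\leftrightarrow m^2/\kappa$. We include dRGT theory by allowing $1/\kappa=0$ in these equations, and check at the end that $f$ is then the fixed Schwarzschild metric. We set $r_S=1$.

Two nearby spherically symmetric metrics can be written as
\begin{equation}\label{metrics}
\begin{gathered}
g=2e^+e^-+r^2d\Omega_2^2,\qquad f=2E^+E^-+\rho^2d\Omega_2^2,\\
E^+=s\,e^++a\,e^-,\qquad E^-=b\,e^++s\,e^- .
\end{gathered}
\end{equation}
The matrix $\mathcal{S}$ consists of the $2\times2$ block in the second line and the double eigenvalue $\rho/r$. For frame vectors, possibly with values in forms, we use
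\begin{gather*}
V\cdot V'=V^+\wedge V'^-+V^-\wedge V'^+,\\
DV^\pm=dV^\pm\pm\omega\wedge V^\pm ,
\end{gather*}
where $\omega$ is the connection of $e^\pm$. The connection of $E^\pm$ is $\tilde\omega=\omega-\tau$, with derivative $\tilde D$. For vectors of one-forms we also put
\[
\langle V,V'\rangle=\tfrac12(V^+\wedge V'^-+V'^+\wedge V^-).
\]
Thus $\langle e,e\rangle=e^+\wedge e^-\equiv\vol$, $\langle e,E\rangle=s\,\vol$ and $\langle E,E\rangle=(s^2-ab)\vol$. The vector fields dual to $e^\pm$ are $\partial_\pm$. The couplings enter through
\[
q_j=\beta_jr+\beta_{j+1}\rho,\quad p_j=rq_j+\rho q_{j+1},\quad \Theta=q_1e+q_2E .
\]
One has $dp_j=2q_jdr+2q_{j+1}d\rho$ and
\[
L\equiv r^2\mathcal{U}=p_0+2sp_1+(s^2-ab)p_2 .
\]

Let $X$ and $Y$ be the gradients of $r$ and $\rho$ in the two frames, and let $Z=X-Y$. The Misner-Sharp masses are given by $2M=r(1-X\cdot X)$ and $2\tilde M=\rho(1-Y\cdot Y)$. In terms of two-dimensional quantities, Eq.~(\ref{EOM}) reads
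\begin{gather*}
\frac2r(\Box r-\nabla\nabla r)-\frac{2M}{r^3}=\frac{m^2}{r^2}(p_1\mathcal{S}-p_0-2sp_1),\\
\frac{\Box r}{r}-\frac{R_2}{2}=-\frac{m^2}{2r}\,\partial_rL ,
\end{gather*}
and $d\omega=\frac12R_2\vol$. We eliminate $\Box r$ with the trace of the first line and add the mirror equations. This gives
\begin{align}
dr&=X\cdot e,& De&=0,& DX&=\Lambda,\label{firstg}\\
d\rho&=Y\cdot E,& \tilde DE&=0,& \tilde DY&=\tilde\Lambda,\label{firstf}
\end{align}
together with $d\omega=\mathcal{R}$ and $d\tilde\omega=\tilde{\mathcal{R}}$, where
\begin{equation}\label{sources}
\begin{aligned}
\Lambda&=\frac{M}{r^2}e-\frac{m^2}{2r}(p_0e+p_1E),\\
\tilde\Lambda&=\frac{\tilde M}{\rho^2}E-\frac{m^2}{2\kappa\rho}(p_1e+p_2E),\\
\mathcal{R}&=\frac{2M}{r^3}\langle e,e\rangle+\frac{m^2}{r^2}\langle\Theta,rE-\rho e\rangle,\\
\tilde{\mathcal{R}}&=\frac{2\tilde M}{\rho^3}\langle E,E\rangle-\frac{m^2}{\kappa\rho^2}\langle\Theta,rE-\rho e\rangle .
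\end{aligned}
\end{equation}

The integrability conditions of this system are algebraic. For any matrix $\mathcal{V}$ and $V=\mathcal{V}e$,
\begin{gather*}
(X\cdot V)\wedge e+dr\wedge V=(\mathrm{tr}\,\mathcal{V})\,dr\wedge e,\\
(X\cdot V)\wedge V=(\det\mathcal{V})\,dr\wedge e .
\end{gather*}
With these identities, (\ref{firstg}) and (\ref{firstf}) give
\begin{gather*}
D(p_0e+p_1E)=\partial_rL\,dr\wedge e+\mathcal{B},\\
\mathcal{B}^\pm=\pm p_1\tau\wedge E^\pm-2(Z\cdot E)\wedge\Theta^\pm .
\end{gather*}
Using also $2dM=m^2X\cdot(p_0e+p_1E)$ and $dr\wedge e^\pm=\mp X^\pm\vol$, we find
\begin{equation}\label{DL}
D\Lambda^\pm=\pm X^\pm\mathcal{R}-\frac{m^2}{2r}\mathcal{B}^\pm .
\end{equation}
Since $D^2X^\pm=\pm X^\pm d\omega$, every solution has $\mathcal{B}=0$. Because $e^+\wedge E^-=E^+\wedge e^-$, the unique solution of $\mathcal{B}=0$ is
\begin{equation}\label{tau}
\tau=-\frac{2}{p_1}\left(Z^-\Theta^+-Z^+\Theta^-\right).
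\end{equation}
This formula is invariant under the mirror exchange, so it also solves the integrability condition of $\tilde DY=\tilde\Lambda$.

The difference of the two curvature equations now becomes a constraint, $C=0$, where
\begin{equation}\label{C}
C\,\vol\equiv d\tau-\mathcal{R}+\tilde{\mathcal{R}} .
\end{equation}
In this definition all differentials in $d\tau$ are replaced by their values from (\ref{firstg}), (\ref{firstf}) and (\ref{tau}). The result is a boost-invariant two-form quadratic in $e$ and $E$, so that
\begin{equation}\label{Cform}
C=c_0+c_1s+c_2(s^2-ab)+c_3a+c_4b .
\end{equation}
The $c_i$ are polynomial in $X,Y$ and rational in $r,\rho$.

The bi-Schwarzschild solution has $\rho=r$, $Y=X$, $E=e$ and
\begin{gather*}
e^+=dv,\qquad e^-=dr-\tfrac12F\,dv,\qquad F=1-1/r,\\
X^+=1,\qquad X^-=\tfrac12F .
\end{gather*}
By (\ref{beta}) it has $p_1=-p_0=-p_2=r^2$ and $\Theta=re$. To linearize around it, define
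\begin{gather*}
y=\rho/r-1,\qquad \varsigma=s-1,\qquad \mu=M-\tilde M,\\
k=E-e+2ye,\qquad H=1+m'^2r^3 .
\end{gather*}
To first order $p_0e+p_1E=r^2k=-(p_1e+p_2E)$, and
\begin{equation}\label{lin}
\begin{gathered}
2\mu=-y-2rX\cdot Z,\quad \tau=-\frac2r(Z^-e^+-Z^+e^-),\\
\Lambda-\tilde\Lambda=\frac{(\mu+2y)e-\frac12Hk}{r^2} .
\end{gathered}
\end{equation}
From $DZ^\pm=(\Lambda-\tilde\Lambda)^\pm\mp\tau Y^\pm$ we obtain, to the same order,
\begin{align*}
\nabla\cdot Z&=\frac{2\mu+4y-H(\varsigma+2y)}{r^2}+\frac2rX\cdot Z,\\
d\tau&=\frac2r\Big(\nabla\cdot Z-\frac{X\cdot Z}{r}\Big)\vol,\\
\mathcal{R}-\tilde{\mathcal{R}}&=\Big[\frac{2\mu+3y-2\varsigma}{r^3}+m'^2(\varsigma-y)\Big]\vol .
\end{align*}
These combine to
\begin{equation}\label{Clin}
C=-3m'^2(\varsigma+y)+\text{higher orders},
\end{equation}
which is the familiar trace condition. Thus $\partial C/\partial s\ne0$ at every radius, including the horizon. Near the black hole, $C=0$ determines $s$ as a smooth function of $r,\rho,X,Y,a,b$, whose derivatives $s_a$ and $s_b$ vanish on the background.

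We look for solutions of the form
\begin{equation}\label{gauge}
X^+=1,\qquad e^+=dv+\nu\,dr,\qquad e^-=dr-X^-e^+ ,
\end{equation}
and use $t=v-r$ and $r$ as coordinates. There are seven unknown functions,
\[
U=(M-\tfrac12,\ \nu,\ y,\ Z^+,\ Z^-,\ a,\ b).
\]
For arbitrary small $U$ we define $s$ by $C=0$, $\omega$ by $\omega=\Lambda^+$, and $\tau$ by (\ref{tau}). Then $dr=X\cdot e$ and $DX^+=\Lambda^+$ hold identically. The failure of the other equations in (\ref{firstg}) and (\ref{firstf}) is measured by the residuals
\begin{equation}\label{res}
\begin{aligned}
\fm&=-2r(DX-\Lambda)^-=2dM-m^2X\cdot(p_0e+p_1E),\\
\fr&=d\rho-Y\cdot E,\\
\fz&=(DX-\Lambda)-(\tilde DY-\tilde\Lambda),\\
\ft&=De^+=\big(\partial_t\nu+m^2p_1a/2r\big)\vol,\\
\fe&=\tilde DE-De .
\end{aligned}
\end{equation}
By a \emph{combination} we mean an expression linear in these residuals, with coefficients that depend smoothly on $r$ and $U$ but not on derivatives of $U$.

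Since $\Lambda\cdot e=0$, the identity $d^2r=0$ reads $(DX-\Lambda)\cdot e+X\cdot De=0$. Hence $De^-$ is a combination. The derivation of (\ref{DL}) used only (\ref{firstg}) and (\ref{firstf}), so for arbitrary $U$ it holds up to a combination, now with $\mathcal{B}=0$. Applying $D$ to $DX^+=\Lambda^+$ then shows that $d\omega-\mathcal{R}$ is a combination. Because $C=0$, so is $d\tilde\omega-\tilde{\mathcal{R}}$. By (\ref{DL}) and its mirror image, $D(DX-\Lambda)$ and $\tilde D(\tilde DY-\tilde\Lambda)$ are therefore combinations. Finally, $d\fr=-(\tilde DY-\tilde\Lambda)\cdot E-Y\cdot\tilde DE$. We have obtained two facts:

(a) if the residuals (\ref{res}) vanish, all field equations hold;

(b) for any $U$, the forms $d\fm$, $d\fr$ and $d\fz$ are combinations.

Let us now linearize the residuals. With $\varsigma=-y$ we have $k^+=ye^++ae^-$ and $k^-=be^++ye^-$, and
\begin{equation}\label{linres}
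\begin{aligned}
\fm&=2dM-m^2r^2X\cdot k,\\
\ft&=(\partial_t\nu+\tfrac12m^2ra)\vol,\\
\fr&=d(ry)+2y\,dr+Z\cdot e-X\cdot k,\\
\fz^\pm&=DZ^\pm\pm\tau X^\pm-\frac{(\mu+2y)e^\pm-\frac12Hk^\pm}{r^2},\\
\fe^\pm&=Dk^\pm-2dy\wedge e^\pm\mp\tau\wedge e^\pm .
\end{aligned}
\end{equation}
The last three lines involve only $y,Z,a,b$, which are gauge invariant at this order. Define
\begin{equation}\label{Psi}
\Psi=-\frac{Hy+2rX\cdot Z}{m'^2},\qquad \fp=-\frac{H\fr+2r^2X\cdot\fz}{m'^2r}.
\end{equation}
Using $DX=e/2r^2$ on the background and $rH'=3(H-1)$, one finds
\begin{equation}\label{p}
\fp=d\Psi-r^2Z\cdot e .
\end{equation}
The linearized residuals obey the identities
\begin{equation}\label{ids}
\begin{aligned}
d\fp&=-r^2\big[\fz^+(\partial_+)-\fz^-(\partial_-)\big]\vol,\\
D\fz&=\frac{H}{2r^2}\,\fe+(\text{terms in }\fr,\fz),\\
d\fm&=(\text{terms in }\fr,\fz,\fe).
\end{aligned}
\end{equation}
The first follows from (\ref{linres}) and (\ref{p}). The others follow from (b). Indeed, $D\fz$ and $d\fm$ contain neither $M$ nor $\nu$, so $\fm$ and $\ft$ cannot appear on the right, and $\fe$ is the only residual containing derivatives of $a$ and $b$. The values of the linearized residuals at a point can be prescribed independently. The coefficients in (\ref{ids}) are therefore the background values of those in the nonlinear identities (b).

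When $\fp=0$ we have $Z=\nabla\Psi/r^2$ and $y=-(m'^2\Psi+2\nabla r\cdot\nabla\Psi/r)/H$. Then
\begin{equation}\label{master}
\begin{aligned}
2r^2\fz^+(\partial_+)&=\Box\Psi-\frac4r\nabla r\cdot\nabla\Psi-m'^2\Psi-3y\\
&=\frac1w\nabla\cdot(w\nabla\Psi)-m'^2\Big(1-\frac3H\Big)\Psi\\
&\equiv\mathcal{P}\Psi ,
\end{aligned}
\end{equation}
where $w=r^2/H^2$. For the variable $\sqrt w\,\Psi$, the equation $\mathcal{P}\Psi=0$ is the monopole equation of~\cite{BCP}.

Put $\Psi=e^{\lambda(v-r_*)}\psi(r)$, with $r_*=r+\ln(r-1)$. The equation becomes a self-adjoint problem with eigenvalue $-\lambda^2$, norm $\int_1^\infty w\psi^2dr/F$ and quadratic form
\[
Q(\psi)=\int_1^\infty w\Big[F\psi'^2+m'^2\Big(1-\frac3H\Big)\psi^2\Big]dr .
\]
In Schr\"odinger form the potential is bounded, and tends to $0$ as $r_*\to-\infty$ and to $m'^2$ as $r_*\to+\infty$. The essential spectrum is therefore $[0,\infty)$. If $Q$ takes a negative value, there is a lowest eigenvalue $-\Omega^2<0$. The corresponding $\Psi$ has the form $e^{\Omega t}\phi(r)$, where $\phi$ is analytic for $r>0$ and $\phi(1)\neq0$.

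Every GL mode produces a negative eigenvalue. It has $\fr=\fz=0$, so $\mathcal{P}\Psi=0$. Its $\Psi$ is not zero, since otherwise $Z$, $y$, $a$ and $b$ would all vanish. Nor can $\Psi$ grow exponentially with $r$, since $y$ would then do so. Such a mode was proved to exist for $0.3\le m'\le0.8$ in~\cite{Coll}. For smaller masses, integration in the variable $H$ gives
\[
Q(1)=\frac{2m'^2-1}{6(1+m'^2)^2},
\]
which is negative for $m'<1/\sqrt2$. Cutting off $\psi=1$ over a long interval of $r_*$ near the horizon makes it normalizable and changes $Q$ arbitrarily little. This covers the range $0<m'\le0.8$ stated above. We will also need an upper bound on $\Omega$. With $u=m'^2r^3$, the form $Q$ gives
\begin{equation}\label{bound}
\Omega^2\le\sup_{r>1}\frac{r-1}{r^4}\,\frac{u(2-u)}{1+u}\le\frac{27}{256},
\end{equation}
so that $\Omega<1/3$.

Let $\mathcal{D}$ be the space of analytic functions on $r\ge1/2$ which, with all their derivatives, are $\mathcal{O}(e^{-\gamma r})$ for every $\gamma<m'$. For $\lambda>\Omega$ and $h\in\mathcal{D}$, the equation
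\begin{equation}\label{inhom}
\mathcal{P}(e^{\lambda t}\phi)=e^{\lambda t}h
\end{equation}
has a solution $\phi\in\mathcal{D}$. To see this, note that $r=1$ is a regular singular point with exponents $0$ and $-2\lambda$. There is thus a solution analytic at $r=1$, as well as an analytic homogeneous solution $\phi_0$. At infinity the homogeneous solutions behave as $e^{\pm r\sqrt{m'^2+\lambda^2}}$ times powers of $r$, so variation of constants gives a solution with the decay required in $\mathcal{D}$. Since $-\lambda^2$ is not an eigenvalue, $\phi_0$ grows at infinity. A multiple of $\phi_0$ therefore removes the growing part of the analytic solution. The same asymptotics show that the lowest eigenfunction lies in $\mathcal{D}$.

We can now solve the nonlinear equations to all orders with a formal series
\begin{equation}\label{series}
U\sim\sum_{j\ge1}\big(\varepsilon e^{\Omega t}\big)^jU_j(r),\qquad\varepsilon=\pm1,\quad U_j\in\mathcal{D}.
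\end{equation}
Suppose that the residuals vanish at all orders below $j$, and put $\lambda=j\Omega$. At order $j$ they equal (\ref{linres}), evaluated on $e^{\lambda t}U_j$, plus sources built from the lower orders. The sources lie in $\mathcal{D}$, because all coefficients grow at most polynomially in $r$. By (b) and the vanishing of the lower orders, the order-$j$ residuals, sources included, satisfy (\ref{ids}).

We use $\Psi$ in place of $y$ as an unknown and proceed as follows.

(i) Choose $Z$, in terms of $\Psi$, so that $\fp=0$.

(ii) By (\ref{master}), the condition $\fz^+(\partial_+)=0$ is then of the form (\ref{inhom}). Solve it for $\Psi$. For $j=1$ there is no source, and we take the lowest eigenfunction with $\phi(1)=1$.

(iii) The components $\fz^+(\partial_-)$ and $\fz^-(\partial_+)$ contain $a$ and $b$, respectively, with the coefficient $H/2r^2$. Choose $a$ and $b$ so that they vanish.

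(iv) Choose $M$ and $\nu$ so that $\fm(\partial_t)=0$ and $\ft=0$. This only requires division by $\lambda$.

The remaining residuals vanish automatically. The first line of (\ref{ids}) gives $\fz^-(\partial_-)=0$, so $\fz=0$. Then (\ref{Psi}) gives $\fr=0$, and the second line of (\ref{ids}) gives $\fe=0$. The third line gives $0=d\fm(\partial_t,\partial_r)=\lambda\,\fm(\partial_r)$. Each step preserves $\mathcal{D}$, and this completes the induction.

To pass from the series to an exact solution, we select seven evolution equations. Five of them are
\begin{equation}\label{ode}
\fm(\partial_t)=\fr(\partial_t)=\fz^\pm(\partial_t)=0,\qquad\ft=0 .
\end{equation}
They give the time derivatives of $M,\nu,y,Z^\pm$ as functions of $r$ and $U$. The other two are $\fe^\pm=0$, with the differentials of $e$, $X$, $\rho$ and $Y$ replaced by their values from (\ref{firstg}) and (\ref{firstf}). This replacement changes $\fe$ only by a combination of $\fm,\fr,\fz,\ft$. It leaves
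\begin{equation}\label{hyp}
\begin{aligned}
\partial_+a-s_a\partial_-a-s_b\partial_-b&=\dots,\\
\partial_-b-s_a\partial_+a-s_b\partial_+b&=\dots,
\end{aligned}
\end{equation}
where the dots are functions of $r$ and $U$. In the weighted variables
\[
W=e^{m'r/2}\Big(\frac{M-\frac12}{r^2},\ \frac{\nu}{r},\ y,\ \frac{Z^+}{r},\ \frac{Z^-}{r},\ a,\ b\Big)
\]
the system takes the form
\begin{equation}\label{system}
\partial_tW+A(r,W)\,\partial_rW=B(r,W),\qquad B(r,0)=0 .
\end{equation}

For small $|W|$ the functions $A$ and $B$ are smooth, and all their derivatives are bounded uniformly in $r\ge1/2$. For the linear terms this is read off from (\ref{linres}). Each nonlinear term carries a spare factor $e^{-m'r/2}$, which dominates the polynomial growth of its coefficient. Together with (\ref{Clin}), the same observation shows that $C=0$ is solved for $s$ uniformly in $r$.

The matrix $A$ vanishes outside the $(a,b)$ block. On the background $\partial_+=(1-F/2)\partial_t+(F/2)\partial_r$ and $\partial_-=\partial_r-\partial_t$, so this block is
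\[
\mathrm{diag}\Big(\frac{r-1}{r+1},\,-1\Big).
\]
Its eigenvalues are uniformly distinct, and both are negative at $r=1/2$. These properties persist for small $W$. Hence there is a smooth, uniformly positive matrix $\Sigma(r,W)$ such that $\Sigma A$ is symmetric, and $\Sigma A\le0$ at $r=1/2$.

We use the standard local existence theorem for such symmetrizable systems on the line~\cite{Kato}. It states that small data in the Sobolev space of order $\ell\ge2$ have a unique solution, for a time controlled by their norm, and that higher regularity persists while the solution stays small and bounded in $C^1$. We apply it after extending the coefficients and the data to $r<1/2$. No characteristic enters the region $r\ge1/2$, so the solution there does not depend on the extension.

Let $W_J$ be the series (\ref{series}) truncated at order $J$. It solves (\ref{system}) up to an error $\mathcal{O}(e^{(J+1)\Omega t})$ in every Sobolev norm. For a solution $W$, put $\Delta=W-W_J$ and
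\[
\|\Delta\|_\ell^2=\sum_{i\le\ell}\int_{1/2}^\infty(\partial_r^i\Delta)^T\Sigma\,\partial_r^i\Delta\;dr,\qquad\ell\ge3 .
\]
We differentiate in time and integrate by parts. The boundary terms are nonpositive, and the usual product and commutator inequalities give
\begin{equation}\label{energy}
\frac{d}{dt}\|\Delta\|_\ell\le K_\ell\|\Delta\|_\ell+C_{J,\ell}\,e^{(J+1)\Omega t}.
\end{equation}
This holds as long as $W$ and $W_J$ are small in the Sobolev norms of order $\ell$ and $\ell+1$, respectively. The constant $K_\ell$ does not depend on $J$, so we may choose $J$ with $(J+1)\Omega>K_\ell$.

Solve (\ref{system}) with $\Delta=0$ at a time $t_0$. By (\ref{energy}),
\[
\|\Delta\|_\ell\le\frac{C_{J,\ell}\,e^{(J+1)\Omega t}}{(J+1)\Omega-K_\ell}.
\]
If $T$ is sufficiently negative, this bound preserves the smallness assumption. The solution then exists on $[t_0,T]$ for every $t_0<T$. As $t_0\to-\infty$, a subsequence converges locally in $C^1$ to a solution on $t\le T$ that obeys the same bound.

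The $L^2$ distance between two solutions that are small in $C^1$ grows at most like $e^{K_0t}$, for a fixed $K_0$. Two such solutions coincide if they differ by $\mathcal{O}(e^{Kt})$ as $t\to-\infty$, with $K>K_0$. The limit is therefore the same for all $\ell$ and all large $J$. By persistence of regularity it is smooth up to the time $T$ obtained for $\ell=3$, and
\begin{equation}\label{asym}
W-W_J=\mathcal{O}\big(e^{(J+1)\Omega t}\big)
\end{equation}
for every $J$ and in every Sobolev norm.

It remains to verify the equations that were not imposed. Let $\varrho$ collect the radial components of $\fm$, $\fr$ and $\fz$. By (\ref{ode}) and (\ref{hyp}), every residual is linear in $\varrho$. The time components of these three one-forms vanish, so (b) becomes an ordinary differential equation $\partial_t\varrho=\mathcal{M}\varrho$ at each fixed $r$, with $\mathcal{M}$ bounded on $t\le T$. The series (\ref{series}) annihilates all residuals to all orders. By (\ref{asym}), $\varrho$ therefore decays faster than any exponential as $t\to-\infty$, and Gronwall's inequality gives $\varrho=0$. By (a), we have an exact solution of the field equations for each sign $\varepsilon$. Both metrics approach Schwarzschild exponentially in $r$, so their ADM masses are exactly those of the original black hole.

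The departure from the black hole is measured by scalar invariants. Put $z=\varepsilon e^{\Omega t}/(1+m'^2)$. At $r=1$ we have $X^-=0$ and $\partial_+=\partial_t$ on the background. Equations (\ref{lin}), (\ref{linres}), (\ref{Psi}) and (\ref{p}) then give, up to $\mathcal{O}(z^2)$,
\begin{equation}\label{hor}
\begin{gathered}
Z^-=\Omega(1+m'^2)z,\qquad y=-(m'^2+2\Omega)z,\\
b=\Omega(1-2\Omega)z,\qquad 2M=1+m^2(1-2\Omega)z,\\
2\tilde M=1-\frac{m^2}{\kappa}(1-2\Omega)z .
\end{gathered}
\end{equation}
The apparent horizons of $g$ and $f$ are located at $X^-=0$ and $Y^-=0$, that is, at
\begin{equation}\label{split}
r_g=1+m^2(1-2\Omega)z,\quad r_f=r_g+2\Omega(1+m'^2)z .
\end{equation}
Their areal radii are $2M$ and $2\tilde M$. By (\ref{bound}), $1-2\Omega>0$. In bi-gravity one horizon thus grows while the other shrinks. In both theories they cease to coincide, in contrast with the common horizon of regular static bi-diagonal solutions~\cite{DJ}.

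The function $y$ is an eigenvalue of $\mathcal{S}-1$. It vanishes whenever $f=g$, whatever the mass of the black hole and the choice of coordinates. By (\ref{hor}) we can fix $r_1>1$, and lower $T$ if necessary, so that the sphere $(T,r_1)$ lies outside both horizons and $\eta\equiv|y(T,r_1)|>0$. On the slice $t=t_0$, our solutions provide initial data that satisfy all the constraints. In any Sobolev norm of $W$, these data lie at a distance $\delta$ of order $e^{\Omega t_0}$ from the black hole. After the time
\begin{equation}\label{time}
T-t_0=\Omega^{-1}\ln(1/\delta)+\mathcal{O}(1)
\end{equation}
the deviation has reached the value $\eta$, which is independent of $\delta$. We conclude that the bi-Schwarzschild black hole is nonlinearly unstable whenever it has a GL mode.

For dRGT theory we still have to identify $f$. When $1/\kappa=0$, Eqs.~(\ref{firstf}) give $d\tilde M=0$, so $\tilde M=1/2$. They also give $d(E^+/Y^+)=0$. Writing $E^+=Y^+d\tilde v$, we find
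\[
f=-(1-1/\rho)\,d\tilde v^2+2\,d\tilde v\,d\rho+\rho^2d\Omega_2^2 .
\]
The map $(v,r)\mapsto(\tilde v,\rho)$ is $C^1$-close to the identity on a convex domain, and is therefore a change of coordinates. So $f$ is the fixed Schwarzschild metric, as required.

The result also covers the proportional solutions $f=c^2g$ discussed in~\cite{BF}, provided their squared Fierz-Pauli mass is positive. The rescaling $f\to f/c^2$, $\beta_n\to c^n\beta_n$, $\kappa\to c^2\kappa$, followed by a normalization of $m$, reduces them to the case just treated.

The exact solutions have a feature that is invisible in the linearized equations: the helicity-0 graviton acquires its own horizon. Its rays are the characteristics of (\ref{hyp}), whose normals obey $\xi_+\xi_-=s_a\xi_-^2+s_b\xi_+^2$. To first order, the outgoing rays are tangent to $\partial_+-s_a\partial_-$. By (\ref{Cform}) and (\ref{Clin}),
\[
s_a=\frac{c_3-c_2b}{3m'^2}
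\]
at leading order. Boost invariance forces each term of $c_3$ to contain two factors from $X^-$ and $Y^-$. Hence $c_3$ is of second order in $z$ and $x=r-1$.

To find $c_2$ on the background, we evaluate (\ref{C}) at $\rho=r$, $Z=0$, $M=1/2$ and arbitrary $E$. There $DZ=H(e-E)/2r^2$ and $d\tau=4\langle DZ,\Theta\rangle/r^2$, so
\[
C\,\vol=\Big(\frac{2}{r^3}+3m'^2\Big)\frac{\langle\Theta,e-E\rangle}{r}-\frac{\langle e,e\rangle-\langle E,E\rangle}{r^3}.
\]
The coefficient of $\langle E,E\rangle$ is $c_2=(\beta_1-\beta_3)/r^3-3m'^2(\beta_2+\beta_3)$. Near the horizon we therefore have $s_a=\chi b+\mathcal{O}(x^2+z^2)$, with
\begin{equation}\label{chi}
\chi=\frac12-(\beta_1-\beta_3)\Big(\frac12+\frac{1}{3m'^2}\Big).
\end{equation}
Using (\ref{hor}), the outgoing rays satisfy
\begin{equation}\label{ray}
\frac{dx}{dt}=\frac x2-\frac{1-2\Omega}{2}(m^2+2\Omega\chi)z+\mathcal{O}(x^2+z^2).
\end{equation}
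The outgoing light rays of $g$ and $f$ obey the same equation with $\chi$ replaced by $0$ and $1$, respectively.

Without the error term, the solutions of (\ref{ray}) are $x=x_*+\mathrm{const}\times e^{t/2}$, where $x_*=(m^2+2\Omega\chi)z$. The curve $r_*^{(0)}=1+x_*$ separates the rays that move away from those that fall in. By (\ref{split}),
\begin{align*}
r_*^{(0)}-r_g&=2\Omega(\chi+m^2)z,\\
r_*^{(0)}-r_f&=2\Omega(\chi-1-m^2/\kappa)z .
\end{align*}
For the light rays of either metric this curve lies between the two apparent horizons. But if
\begin{equation}\label{cond}
\chi<-m^2\qquad\text{or}\qquad\chi>1+m^2/\kappa ,
\end{equation}
then for one sign of $\varepsilon$ it lies strictly inside both.

In that case, start a helicity-0 ray at a time $t_0$, halfway between $r_*^{(0)}$ and $\min(r_g,r_f)$. Its initial sphere is trapped for both metrics. On any bounded interval of $t-t_0$, the error term in (\ref{ray}) changes the ray by $\mathcal{O}(z(t_0)^2)$, which is negligible as $t_0\to-\infty$. Since $\Omega<1/2$, the term $e^{t/2}$ overtakes $|z|$ after a bounded time. The ray then crosses both apparent horizons and enters the region that is untrapped for both metrics.

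By (\ref{chi}), condition (\ref{cond}) holds for every sufficiently small $m'r_S$ as soon as $\beta_1\neq\beta_3$. Superluminal characteristics are known to occur in massive gravity~\cite{DW,DSWZ}. Here they are generated by the instability of the black hole itself, in exact vacuum solutions arbitrarily close to it. The displacement of the helicity-0 horizon exceeds the separation of the two apparent horizons by a factor of order $(m'r_S)^{-2}$.

It is useful to compare these solutions with the time-dependent black holes of~\cite{MG,Rosen}. Those were obtained by approximation in the graviton mass, with a flat reference metric, and do not emerge from the bi-Schwarzschild solution. Closer to our setting is the numerical study of Einstein-Weyl gravity in~\cite{ES}. There too the outcome depends on the sign of the perturbation: the black hole either grows and settles inside a cloud, or appears to shrink to zero mass. Our theorem establishes the two branches in the ghost-free theories, but does not follow them that far.

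Several questions remain open. The amplitude $\eta$ is finite but small, and we have no lower bound for it that is uniform in the graviton mass. We have not determined whether either branch ends on one of the hairy black holes of~\cite{hair}, or in a singularity. Our statements concern the classical field equations, and we have not examined their range of validity as an effective theory. Rotating and non-bi-diagonal black holes are also outside the present analysis.

To summarize, we reduced spherically symmetric dRGT gravity and bi-gravity near the bi-Schwarzschild solution to a hyperbolic system with propagating constraints, regular across the horizon. With it we proved that the linear instability of~\cite{BF} is an instability of the exact theories, for all couplings and throughout the GL range of masses. Its first effect is to split the horizon into three, one for each metric and one for the helicity-0 graviton.

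\end{document}
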